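\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gO}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\pl}{\partial}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Top}{\pl_{\mathrm T}\gO_\ep}
\newcommand{\Bot}{\pl_{\mathrm B}\gO_\ep}
\newcommand{\Lat}{\pl_{\mathrm L}\gO_\ep}
\newcommand{\Emin}{E_{\min}}
\newcommand{\Emax}{E_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Thin domains with oblique condition: a short proof]
{A short proof of the thin domain limit for fully nonlinear elliptic PDEs with oblique boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

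\begin{document}

\begin{abstract}
Birindelli, Briani and Ishii determined the limit of fully nonlinear elliptic equations in thin domains with oblique conditions on the top and the bottom. We give a short proof of their theorem under the same hypotheses. Our test function is a fixed $C^2$ function plus a term that tends to zero in $C^2$. No regularization depending on the thickness is needed, and the same construction gives the uniform bounds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a bounded domain $\gO\subset\R^N$, two functions $g^-<g^+$ on $\ol\gO$ and a small $\ep>0$, put
\[
\gO_\ep=\{z=(x,y)\in\gO\times\R : \ep g^-(x)<y<\ep g^+(x)\}.
\]
The boundary of this set is the union of three closed faces:
\begin{gather*}
\Top=\{(x,\ep g^+(x)) : x\in\ol\gO\},\qquad
\Bot=\{(x,\ep g^-(x)) : x\in\ol\gO\},\\
\Lat=\{(x,y)\in\ol{\gO_\ep} : x\in\pl\gO\}.
\end{gather*}
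The problem under study is
\begin{equation}\tag{P$_\ep$}\label{Pe}
\left\{\begin{aligned}
&F(D^2u,Du,u,z)=0 \ \text{ in }\gO_\ep,\\
&\gamma^+\cdot Du=\beta^+ \ \text{ on }\Top,\qquad
\gamma^-\cdot Du=\beta^- \ \text{ on }\Bot,\\
&B(Du,u,z)=0 \ \text{ on }\Lat,
\end{aligned}\right.
\end{equation}
where the lateral condition is of oblique or of Dirichlet type:
\[
\text{(O)}\quad B(p,r,z)=\gamma(z)\cdot p-\beta(z),
\qquad\qquad
\text{(D)}\quad B(p,r,z)=r-\beta(z).
\]
Birindelli, Briani and Ishii \cite{BBI2} found the problem in $\gO$ that governs the solutions of \eqref{Pe} as $\ep\to0^+$. The aim of this note is to prove their theorem in a simpler way.

We keep their hypotheses and conventions. Vectors are rows, $\mathcal S(k)$ is the space of symmetric $k\times k$ matrices, and a $C^i$ function on a compact set is the restriction of a $C^i$ function on the whole space. The following are assumed throughout.

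\begin{enumerate}
\item[(H1)] $F$ is continuous on $\mathcal S(N+1)\times\R^{N+1}\times\R\times\ol\gO\times[-1,1]$, and there is $\alpha>0$ such that
\[
F(X,p,r,z)-\alpha r\le F(Y,p,s,z)-\alpha s\quad\text{whenever } X\ge Y,\ r\le s.
\]
\item[(H2)] $\pl\gO$ is of class $C^1$, with outer unit normal $\nu$, and $g^\pm\in C^1(\ol\gO)$. The data $\gamma^\pm=(\gamma_1^\pm,\pm1)$ and $\beta^\pm$ are continuous on $\ol\gO\times[-1,1]$.
\item[(H3)] There are $\gamma_o,\beta_o$ of class $C^1$ and $k^\pm,l^\pm$ continuous on $\ol\gO$ such that, uniformly on $\ol\gO$ as $y\to0$,
\begin{align*}
\gamma_1^\pm(x,y)&=\pm\gamma_o(x)+k^\pm(x)y+o(|y|),\\
\beta^\pm(x,y)&=\pm\beta_o(x)+l^\pm(x)y+o(|y|).
\end{align*}
\item[(H4)] $\beta$ is continuous on $\pl\gO\times[-1,1]$. In case (O), so is $\gamma=(\gamma_1,\gamma_2)\in\R^N\times\R$, with $\gamma_1\cdot\nu>0$ and $\gamma_2(\cdot,0)=0$.
\end{enumerate}
The Neumann condition is case (O) with $\gamma=(\nu,0)$ and $\beta=0$. We always take $\ep$ so small that $\ol{\gO_\ep}\subset\ol\gO\times[-1,1]$.

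To write the limit problem, let $D\gamma_o=(\pl\gamma_{o,i}/\pl x_j)_{i,j}$ and
\begin{equation}\label{bc}
b=\gamma_o(D\gamma_o)^\T-\frac{g^+k^++g^-k^-}{g^+-g^-},\qquad
c=-\gamma_o\cdot D\beta_o+\frac{g^+l^++g^-l^-}{g^+-g^-}.
\end{equation}
For $(X,p,r,x)\in\mathcal S(N)\times\R^N\times\R\times\ol\gO$, the operator of \cite{BBI2} is
\begin{equation}\label{G}
G(X,p,r,x)=F\left(\begin{pmatrix}X&q^\T\\ q&m\end{pmatrix},\,(p,\beta_o-\gamma_o\cdot p),\,r,\,(x,0)\right),
\end{equation}
where, with all coefficients evaluated at $x$,
\begin{equation}\label{qm}
q=D\beta_o-pD\gamma_o-\gamma_oX,\qquad m=\gamma_oX\gamma_o^\T+b\cdot p+c.
\end{equation}
By (H4), $B((p,s),r,(x,0))$ does not depend on $s\in\R$, and we call it $B_0(p,r,x)$. It equals $\gamma_1(x,0)\cdot p-\beta(x,0)$ in case (O) and $r-\beta(x,0)$ in case (D). The limit problem is
\begin{equation}\tag{P$_0$}\label{P0}
G(D^2u,Du,u,x)=0\ \text{ in }\gO,\qquad B_0(Du,u,x)=0\ \text{ on }\pl\gO.
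\end{equation}
For example, $F=-\tr X+r$ leads to
$-\Delta u-\gamma_oD^2u\,\gamma_o^\T-b\cdot Du+u=c$.

Let $S_\ep$ be the set of all bounded, possibly discontinuous, viscosity solutions of \eqref{Pe}; the definition is recalled in Section~\ref{s3}.

\begin{proposition}\label{prop}
There are $\ep_1,C_0>0$ such that, for $0<\ep<\ep_1$, the set $S_\ep$ is nonempty and $|u|\le C_0$ on $\ol{\gO_\ep}$ for all $u\in S_\ep$.
\end{proposition}

Hence the half relaxed limits
\begin{align*}
u^+(x)&=\lim_{\delta\to0^+}\sup\{u(\xi,\eta) : 0<\ep<\delta,\ u\in S_\ep,\ (\xi,\eta)\in\ol{\gO_\ep},\ |\xi-x|<\delta\},\\
u^-(x)&=\lim_{\delta\to0^+}\inf\{u(\xi,\eta) : 0<\ep<\delta,\ u\in S_\ep,\ (\xi,\eta)\in\ol{\gO_\ep},\ |\xi-x|<\delta\}
\end{align*}
are bounded on $\ol\gO$, and they are upper and lower semicontinuous, respectively.

\begin{theorem}\label{main}
In both cases \textup{(O)} and \textup{(D)}, $u^+$ is a viscosity subsolution and $u^-$ is a viscosity supersolution of \eqref{P0}.
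\end{theorem}

These are Proposition~2 and Theorem~4 of \cite{BBI2}, whose Theorem~1 is the Neumann case. We prove both statements without using any result of that paper.

In \cite{BBI2}, a two-scale expansion associates with a test function $\phi(x)$ the function
\[
\phi+v_\ep y+\tfrac12\big\{(y-\ep g^-_\ep)^2w^+_\ep+(y-\ep g^+_\ep)^2w^-_\ep+\delta(y-\ep h)^2\big\}.
\]
The five coefficients with index $\ep$ are regularizations of functions that are only $C^1$ or continuous. Their higher derivatives may blow up as $\ep\to0^+$, and the rates must be followed through the boundary conditions and the Hessian. The barriers for Proposition~\ref{prop} come from a second computation of this kind. We use instead
\[
\Phi(x,y)-\ep\,t(x)\,y,
\]
where $\Phi$ and $t$ are $C^2$ and \emph{independent of $\ep$}. Two observations make this possible. First, the normal derivative of a $C^2$ function on $\{y=0\}$ can be any $C^1$ function, so the first order corrector can be built into $\Phi$ exactly. Second, the top and bottom inequalities only require $t$ to lie strictly between two continuous functions, so there is no second order corrector to solve for. The only asymptotic computation left is one first order Taylor expansion, and it serves for both the bounds and the convergence.

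The subject goes back to the work of Hale and Raugel \cite{HR} on equations in divergence form. Fully nonlinear equations with Neumann conditions were treated in \cite{BBI1}. Like that paper and \cite{BBI2}, we rely on perturbed test functions \cite{Ev}, half relaxed limits \cite{BP} and Perron's method \cite{Is,CIL}. The later paper \cite{BBI3} relaxes the strict monotonicity in (H1) for Bellman--Isaacs operators in case (D), with smoother data. It constructs new barriers, and refers to \cite{BBI1,BBI2} for the convergence argument.

Our tools are classical as well. Lemma~\ref{ext} is an elementary case of Whitney's extension theorem \cite{Wh}, and its proof by mollification at scale $y$ is standard; see \cite[Section~1.3]{Ho}. Regularizations with a variable scale also occur in test functions for Neumann type problems, for instance in \cite{BD}. A fixed smooth approximation of the coefficient of $y^2$ is already used in \cite{BBI1}, where the bottom is flat and there is no first order corrector. The treatment of the corners in Lemma~\ref{corner} is that of \cite[Lemma~3]{BBI2}. Our contribution is Lemma~\ref{key} and its use for both statements.

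Section~\ref{s2} constructs the test functions. Proposition~\ref{prop} is proved in Section~\ref{s3}, and Theorem~\ref{main}, with its consequence on uniform convergence, in Section~\ref{s4}.

\section{Expansion of the test functions}\label{s2}

\begin{lemma}\label{ext}
For every $v\in C^1(\R^N)$ there is $V\in C^2(\R^{N+1})$ such that $V=0$, $V_y=v$ and $V_{yy}=0$ on $\{y=0\}$.
\end{lemma}

\begin{proof}
Take an even $\lambda\in C_c^\infty(\R^N)$ with integral $1$, and set
\[
V(x,y)=y\int v(x+y\zeta)\lambda(\zeta)\,d\zeta .
\]
This function is $C^1$, with $V(x,0)=0$ and $V_y(x,0)=v(x)$. Since $yDv(x+y\zeta)=D_\zeta[v(x+y\zeta)]$, integration by parts gives
\[
D_xV=-\int v(x+y\zeta)D\lambda\,d\zeta,\qquad
V_y=\int v(x+y\zeta)\big(\lambda-\dv(\zeta\lambda)\big)\,d\zeta .
\]
Both integrals are $C^1$ in $(x,y)$, so $V$ is $C^2$. As $V$ is odd in $y$, we have $V_{yy}(x,0)=0$.
\end{proof}

Given $\phi\in C^2(\R^N)$, we write
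\[
v=\beta_o-\gamma_o\cdot D\phi\in C^1(\R^N),\qquad
m_\phi=\gamma_oD^2\phi\,\gamma_o^\T+b\cdot D\phi+c\in C(\ol\gO).
\]
Thus $m_\phi$ and
\begin{equation}\label{Dv}
Dv=D\beta_o-D\phi\,D\gamma_o-\gamma_oD^2\phi
\end{equation}
are the entries $m$ and $q$ of \eqref{qm} for $X=D^2\phi$ and $p=D\phi$.

\begin{lemma}\label{key}
Let $\phi,w\in C^2(\R^N)$, with $w>m_\phi$ on $\ol\gO$. There are $\Phi\in C^2(\R^{N+1})$ and a polynomial $t(x)$ such that
\begin{equation}\label{jet}
\Phi=\phi,\qquad D\Phi=(D\phi,v),\qquad
D^2\Phi=\begin{pmatrix}D^2\phi&Dv^\T\\ Dv&w\end{pmatrix}
\qquad\text{on }\{y=0\},
\end{equation}
and such that, for all small $\ep$, the function $\Phi_\ep=\Phi-\ep\,t(x)y$ satisfies
\begin{equation}\label{strict}
\gamma^+\cdot D\Phi_\ep>\beta^+\ \text{ on }\Top,\qquad
\gamma^-\cdot D\Phi_\ep>\beta^-\ \text{ on }\Bot.
\end{equation}
\end{lemma}

\begin{proof}
With $V$ from Lemma~\ref{ext}, the function $\Phi=\phi(x)+V(x,y)+\frac12w(x)y^2$ satisfies \eqref{jet}. By Taylor's formula and (H3), uniformly for $x\in\ol\gO$,
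\begin{gather*}
D\Phi=(D\phi+yDv,\ v+yw)+o(|y|),\\
\pm\gamma^\pm=(\gamma_o\pm yk^\pm,\ 1)+o(|y|),\qquad
\pm\beta^\pm=\beta_o\pm yl^\pm+o(|y|).
\end{gather*}
We have $\gamma_o\cdot D\phi+v=\beta_o$, and $D\Phi_\ep=D\Phi-(0,\ep t)+O(\ep^2)$ on $\ol{\gO_\ep}$. Therefore, for any fixed polynomial $t$ and uniformly in $x$,
\begin{equation}\label{exp}
\pm\big(\gamma^\pm\cdot D\Phi_\ep-\beta^\pm\big)(x,\ep g^\pm(x))=\ep\big(h^\pm(x)-t(x)\big)+o(\ep),
\end{equation}
where
\[
h^\pm=g^\pm\big(w+\gamma_o\cdot Dv\pm(k^\pm\cdot D\phi-l^\pm)\big)\in C(\ol\gO).
\]
By \eqref{Dv} and \eqref{bc},
\[
\frac{h^+-h^-}{g^+-g^-}
=w+\gamma_o\cdot Dv+\frac{(g^+k^++g^-k^-)\cdot D\phi-(g^+l^++g^-l^-)}{g^+-g^-}
=w-m_\phi>0 .
\]
The Weierstrass theorem thus provides a polynomial $t$ with $h^-<t<h^+$ on $\ol\gO$. For this $t$, \eqref{exp} implies \eqref{strict}.
\end{proof}

Note that $\Phi_\ep\to\Phi$ in $C^2(\ol\gO\times[-1,1])$ as $\ep\to0^+$.

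\section{Existence and bounds}\label{s3}

We first recall the notion of solution used in \cite{BBI2}. For $\psi\in C^2(\ol{\gO_\ep})$, $r\in\R$ and $z\in\ol{\gO_\ep}$, consider the list consisting of $F(D^2\psi(z),D\psi(z),r,z)$ and of
\begin{gather*}
(\gamma^+\cdot D\psi-\beta^+)(z)\ \text{ if }z\in\Top,\qquad
(\gamma^-\cdot D\psi-\beta^-)(z)\ \text{ if }z\in\Bot,\\
B(D\psi(z),r,z)\ \text{ if }z\in\Lat .
\end{gather*}
Let $\Emin(\psi,r,z)$ and $\Emax(\psi,r,z)$ be its smallest and largest entries. Both are nondecreasing in $r$. Since the faces are closed, $\Emin$ is lower and $\Emax$ is upper semicontinuous in $(r,z)$.

Let $u$ be a bounded function on $\ol{\gO_\ep}$, with upper and lower semicontinuous envelopes $u^*$ and $u_*$. It is a \emph{subsolution} of \eqref{Pe} if $\Emin(\psi,u^*(z),z)\le0$ whenever $u^*-\psi$ attains its maximum at $z$. It is a \emph{supersolution} if $\Emax(\psi,u_*(z),z)\ge0$ whenever $u_*-\psi$ attains its minimum at $z$. A \emph{solution} is both. For \eqref{P0} the definitions are the same, the list consisting of $G$ and, on $\pl\gO$, of $B_0$. Adding a quartic term to the test function shows that it is enough to consider strict extrema.

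Replacing $u,F,\beta^\pm,\beta$ by $-u,\ -F(-X,-p,-r,z),\ -\beta^\pm,\ -\beta$ preserves (H1)--(H4), exchanges subsolutions with supersolutions, and turns $G$ into $-G(-X,-p,-r,x)$. We refer to this as \emph{symmetry}.

The next lemma says that classical subsolutions are viscosity subsolutions. It is needed only for existence.

\begin{lemma}\label{corner}
For all small $\ep$, if $f,\psi\in C^2(\ol{\gO_\ep})$ and $f-\psi$ attains its maximum at $z$, then $\Emin(\psi,r,z)\le\Emax(f,r,z)$ for every $r\in\R$.
\end{lemma}

\begin{proof}
If $z\in\gO_\ep$, this follows from (H1). If $z\in\Lat$ in case (D), the two lists share the entry $r-\beta(z)$. It remains to consider points $z\in\pl\gO_\ep$ at which all the boundary conditions are oblique.

The faces have outer normals $n^\pm=\pm(-\ep Dg^\pm,1)$ and $n=(\nu,0)$. As $\ep\to0^+$, we have $\gamma^\pm\cdot n^\pm\to1$ uniformly on $\ol{\gO_\ep}$. In case (O), by (H4), $\gamma\cdot n^\pm\to0$ uniformly on $\Lat$, and we can fix $\theta>0$ with $(\gamma+\theta\gamma^\pm)\cdot n>0$ on $\pl\gO\times[-1,1]$. If $z$ lies on a single face, let $\tau$ be the vector $\gamma^+(z)$, $\gamma^-(z)$ or $\gamma(z)$ of that face. At a top or bottom corner, let $\tau=\gamma(z)+\theta\gamma^\pm(z)$, with the corresponding sign.

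For $\ep$ small, independently of $z$, the vector $\tau$ has positive product with the normal of each face through $z$. So $z-s\tau\in\gO_\ep$ for small $s>0$, and $\tau\cdot D\psi(z)\le\tau\cdot Df(z)$. The same inequality then holds for at least one of the oblique vectors that make up $\tau$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Bounds.} In case (D), let $\rho=0$. In case (O), choose $\rho\in C^2(\R^N)$ with
\[
\gamma_1(x,0)\cdot D\rho(x)>\beta(x,0)\quad\text{for }x\in\pl\gO.
\]
By (H4), a large multiple of a smooth $C^1$-approximation of a defining function of $\gO$ will do. Apply Lemma~\ref{key} with $\phi=\rho$ and a constant $w>\max_{\ol\gO}m_\rho$, and put $\ol\psi_\ep=\Phi_\ep+M$. If $M$ is a large constant, independent of $\ep$, then for all small $\ep$
\begin{equation}\label{barrier}
\Emin(\ol\psi_\ep,\ol\psi_\ep(z),z)>0\quad\text{for } z\in\ol{\gO_\ep}.
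\end{equation}
Indeed, the top and bottom entries are positive by \eqref{strict}. The $\Phi_\ep$ are bounded in $C^2$, so the entry $F$ is positive for large $M$ by (H1), and so is the entry $B$ in case (D). In case (O), we have $\gamma\cdot D\Phi=\gamma_1\cdot D\rho>\beta$ on $\pl\gO\times\{0\}$, hence $\gamma\cdot D\Phi_\ep>\beta$ on $\Lat$ for small $\ep$.

Every subsolution $u$ satisfies $u\le\ol\psi_\ep$, because a positive maximum of $u^*-\ol\psi_\ep$ would contradict \eqref{barrier} and the monotonicity of $\Emin$ in $r$. By symmetry, there are uniformly bounded $C^2$ functions $\ul\psi_\ep$ that lie below every supersolution and satisfy $\Emax(\ul\psi_\ep,\ul\psi_\ep(z),z)<0$. This gives $C_0$.

\emph{Existence.} This is Perron's argument, which we include for completeness. Fix a small $\ep$, and let $u$ be the supremum of all upper semicontinuous subsolutions. By Lemma~\ref{corner}, $\ul\psi_\ep$ is one of them, so $\ul\psi_\ep\le u\le\ol\psi_\ep$.

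Let $u^*-\psi$ have a strict maximum at $\hat z$. Choose upper semicontinuous subsolutions $u_j$ and points $z_j'\to\hat z$ with $u_j(z_j')\to u^*(\hat z)$, and let $z_j$ maximize $u_j-\psi$. From
\[
(u_j-\psi)(z_j')\le(u_j-\psi)(z_j)\le(u^*-\psi)(z_j)
\]
we get $z_j\to\hat z$ and $u_j(z_j)\to u^*(\hat z)$. By lower semicontinuity, $\Emin(\psi,u^*(\hat z),\hat z)\le0$. Thus $u^*$ is a subsolution, and $u=u^*$.

If $u$ is not a supersolution, there are $\psi\le u_*$ and $\hat z$ with $\psi(\hat z)=u_*(\hat z)$ and $\Emax(\psi,\psi(\hat z),\hat z)<0$. Put $f=\psi+\kappa^4-|z-\hat z|^4$. For small $\kappa>0$, upper semicontinuity gives $\Emax(f,f(z),z)<0$ where $|z-\hat z|<\kappa$, while $f\le u$ elsewhere. A test function that touches $\max\{u,f\}$ from above either touches $u$, or touches $f$ at a point with $|z-\hat z|<\kappa$. By Lemma~\ref{corner}, $\max\{u,f\}$ is therefore a subsolution. Hence $f\le u$, and so $f\le u_*$, which is false at $\hat z$. We conclude that $u\in S_\ep$.
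\end{proof}

\section{Proof of main result}\label{s4}

\begin{proof}[Proof of Theorem~\ref{main}]
By symmetry it suffices to treat $u^+$. Let $\phi\in C^2(\R^N)$, and let $u^+-\phi$ attain a strict maximum over $\ol\gO$ at $\hat x$. Given $\delta>0$, choose a polynomial $w$ with $m_\phi<w<m_\phi+\delta$ on $\ol\gO$, and take $\Phi$ and $\Phi_\ep$ from Lemma~\ref{key}.

By the definition of $u^+$, there are $\ep_j\to0^+$, $u_j\in S_{\ep_j}$ and $z_j'\in\ol{\gO_{\ep_j}}$ such that $z_j'\to(\hat x,0)$ and $u_j(z_j')\to u^+(\hat x)$. Let $z_j$ maximize $u_j^*-\Phi_{\ep_j}$ over $\ol{\gO_{\ep_j}}$. Along a subsequence, $z_j\to(\bar x,0)$ and $u_j^*(z_j)\to\bar r\le u^+(\bar x)$. Comparing the values at $z_j'$ and $z_j$ and passing to the limit, we find
\[
(u^+-\phi)(\hat x)\le\bar r-\phi(\bar x)\le(u^+-\phi)(\bar x).
\]
Hence $\bar x=\hat x$ and $\bar r=u^+(\hat x)$.

We have $\Emin(\Phi_{\ep_j},u_j^*(z_j),z_j)\le0$, and for large $j$ the top and bottom entries are positive by \eqref{strict}. So either the entry $F$ is nonpositive, or $z_j$ is on the lateral face and the entry $B$ is nonpositive. One of these alternatives occurs for infinitely many $j$. Since $\Phi_{\ep_j}\to\Phi$ in $C^2$, \eqref{jet} shows that either
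\begin{equation}\label{alt1}
F\left(\begin{pmatrix}D^2\phi&Dv^\T\\ Dv&w\end{pmatrix}(\hat x),\ (D\phi,v)(\hat x),\ u^+(\hat x),\ (\hat x,0)\right)\le0,
\end{equation}
or
\begin{equation}\label{alt2}
\hat x\in\pl\gO\quad\text{and}\quad B_0(D\phi(\hat x),u^+(\hat x),\hat x)\le0 .
\end{equation}
Statement \eqref{alt2} does not involve $\delta$. If it fails, then \eqref{alt1} holds for every $\delta>0$. As $\delta\to0^+$ we have $w(\hat x)\to m_\phi(\hat x)$, and by \eqref{G}--\eqref{Dv} the inequality \eqref{alt1} becomes
\[
G(D^2\phi(\hat x),D\phi(\hat x),u^+(\hat x),\hat x)\le0 .\qedhere
\]
\end{proof}

As in \cite{BBI2}, uniform convergence follows when \eqref{P0} has a comparison principle. Sufficient conditions for this are given in Section~5 of that paper.

\begin{corollary}
Suppose that every subsolution of \eqref{P0} lies below every supersolution. Then \eqref{P0} has a unique solution $u^0$, this solution is continuous, and
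\[
\lim_{\ep\to0^+}\ \sup_{u\in S_\ep}\ \sup_{(x,y)\in\ol{\gO_\ep}}|u(x,y)-u^0(x)|=0 .
\]
\end{corollary}

\begin{proof}
Theorem~\ref{main} and comparison give $u^+\le u^-$, and the reverse inequality is clear. So $u^0=u^+=u^-$ is a continuous solution, unique by comparison. Suppose that $\ep_j\to0^+$, $u_j\in S_{\ep_j}$, $(x_j,y_j)\in\ol{\gO_{\ep_j}}$ and $x_j\to x$. All limit points of $u_j(x_j,y_j)$ lie in $[u^-(x),u^+(x)]$, so $u_j(x_j,y_j)-u^0(x_j)\to0$. Since $\ol\gO$ is compact, the convergence is uniform.
\end{proof}

\end{document}
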